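\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\nabs}{\nabla_{\!s}}
\newcommand{\id}{\vec{\rm id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ds}{\mathcal D_\Gamma}
\newcommand{\mat}[1]{\underline{\underline{#1}}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\uV}{\underline V}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\lin}{{\rm lin}}

\begin{document}
\title{Unconditionally Stable Fully Discrete Approximation of Two-Phase Flow with a Boussinesq--Scriven Surface Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
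\maketitle

\begin{abstract}
We study parametric finite element approximations of two-phase Navier--Stokes flow in which the interface carries mass, viscosity and an insoluble surfactant. Barrett, Garcke and N\"urnberg proved a fully discrete energy inequality for this problem when the surface mass vanishes and the surface tension is constant. We introduce schemes with tangential mesh motion that satisfy such an inequality for the full model, in two and three dimensions, for every time step size and without angle conditions. Surface mass and surfactant are conserved and remain nonnegative. For a bounded surface tension the scheme is linear. For an arbitrary equation of state we add explicit bounds on the deformation in one step and a dilation. The resulting scheme is uniquely solvable at all time levels, conserves the volume exactly, keeps the concentration below saturation and keeps the interface embedded.
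\end{abstract}

\section{Introduction}\label{sec:1}

An interface covered by surfactants or proteins behaves like a fluid in its own right. It has mass, it resists shear and dilatation, and its tension varies with the amount of adsorbed material. These effects matter for the dynamics of emulsions and foams, see \cite{SSO}. Their classical description, due to Boussinesq and Scriven \cite{Scriven}, uses the surface stress tensor
\begin{equation}\label{eq:stress}
\mat\sigma_\Gamma=2\mu_\Gamma(\psi)\,\mat D_s(\vec u)
+\big(\lambda_\Gamma(\psi)\,\nabs\cdot\vec u+\gamma(\psi)\big)\,\mat{\mathcal P}_\Gamma .
\end{equation}
Here $\vec u$ is the velocity, $\psi$ is the surfactant concentration, $\mu_\Gamma$ and $\lambda_\Gamma$ are the surface viscosities, and $\gamma$ is the surface tension. The remaining notation is explained in Section~\ref{sec:2}. Coupled to the Navier--Stokes equations in the bulk and to balance laws on the interface $\Gamma$, this gives a free boundary problem that dissipates the energy
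\begin{equation}\label{eq:energy}
\mathcal E=\tfrac12\int_\Omega\rho\,|\vec u|^2+\tfrac12\int_\Gamma\rho_\Gamma\,|\vec u|^2+\int_\Gamma F(\psi),
\end{equation}
where $\rho_\Gamma$ is the surface density and $F$ is the surface free energy density. A numerical method should inherit this law, together with the conservation laws and the physical bounds on $\rho_\Gamma$ and $\psi$.

The case $\rho_\Gamma=0$ without surfactant was analyzed in \cite{BP} and simulated in \cite{RZ}. For the full model, Barrett, Garcke and N\"urnberg \cite{BGN} introduced two parametric finite element methods, building on \cite{BGNns,BGNinsol}. In the first the vertices of the interface move with the fluid. In the second, which is their preferred method, the vertices have the tangential motion of \cite{BGN07,BGN08}, which maintains good meshes. For the second method with variable $\gamma$ they prove stability only in the semi-discrete case and in two dimensions, for a regularized energy, and under the assumption that the concentration stays below its saturation value $\psi_\infty$ \cite[Theorem~3.7]{BGN}. Their fully discrete stability results \cite[Theorems~4.2 and~4.4]{BGN} require $\rho_\Gamma=0$ and constant $\gamma$, $\mu_\Gamma$, $\lambda_\Gamma$. Fully discrete nonnegativity is shown only for the first method, and for a diffusing surfactant in three dimensions it needs an angle condition. Volume is conserved only on the semi-discrete level, and the interface meshes are assumed not to degenerate.

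Later work has strengthened the results for constant surface tension. Energy stable fitted methods can be found in \cite{DLY,LZZ,Ma}, and exact volume conservation is achieved by the nonlinear schemes in \cite{GNZ23}, which use the time-averaged normal of \cite{BZ}. Garcke, N\"urnberg and Zhao \cite{GNZ26} recently obtained linear, unconditionally stable schemes for fluidic biomembranes. These include surface inertia, but the surface fluid is incompressible, has constant density and carries no surfactant. For other methods with surfactants we refer to \cite{BGNsol,FZ}. We know of no fully discrete energy inequality for a front tracking method with a surfactant-dependent surface tension, even in two dimensions and with $\rho_\Gamma=0$.

The results of this paper are as follows. They hold in dimensions $d=2,3$, for every time step size, and with no condition on the angles of the mesh.
\begin{itemize}
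\item If $\gamma$ is bounded, a \emph{linear} scheme with tangential motion dissipates a discrete version of \eqref{eq:energy}, conserves surface mass and surfactant, and keeps both nonnegative (Theorem~\ref{thm:lin}). The energy is not regularized, and $\gamma$ may change sign. For $\rho_\Gamma=0$ and constant $\gamma$ the scheme reduces to the preferred scheme of \cite{BGN}.
\item Linear schemes of the usual type cannot respect a finite saturation value for all data (Proposition~\ref{prop:no}).
\item For an \emph{arbitrary} equation of state we restrict the deformation in one step by explicit convex constraints and add a dilation. The discrete solution then exists and is unique at all time levels, and it has the properties above. In addition, the volume is conserved exactly, the concentration stays below $\psi_\infty$, and the interface stays embedded (Theorem~\ref{thm:main}). Nothing is assumed about the discrete solution. One variant needs only linear solves and explicit scalings.
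\item The thresholds in the constraints do not depend on the mesh size. As long as the discrete solution does not degenerate, the number of steps in which a constraint matters is bounded independently of the time step size (Theorem~\ref{thm:active}).
\end{itemize}

The main idea is to build the Marangoni force and the surfactant fluxes from the same edge quantities. The area of the material that belongs to a vertex then changes by an explicit linear functional of the unknowns, up to a remainder that is controlled by the Dirichlet integral of the displacement. This allows us to compute the flow first and the transport afterwards without losing the energy inequality.

Several ingredients are classical. The splitting is of Lagrange--remap type \cite{HAC}. Edge fluxes and algebraic upwinding are used as in \cite{KT}, and convexity estimates for implicit upwind schemes as in \cite{GGHL}. Linear stabilization is familiar from phase field models \cite{SY}. The diffusion is discretized with the intrinsic Delaunay Laplacian \cite{BS}. Rescaling a drop to restore its volume is a common practical device; here it is included in the energy estimate.

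Our theorems concern new schemes, and we do not claim that the schemes of \cite{BGN} are stable for the full model. We prove consistency estimates for the new spatial operators, but no convergence result, and we report no computations.

The paper is organized as follows. Section~\ref{sec:2} states the model and Section~\ref{sec:3} introduces the spatial discretization. Section~\ref{sec:4} contains the fully discrete schemes and the main results. Section~\ref{sec:5} discusses the solution of the discrete problems.

\section{Mathematical setting}\label{sec:2}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded polyhedral domain. A closed connected hypersurface $\Gamma(t)\subset\Omega$ encloses the phase $\Omega_-(t)$ and separates it from the phase $\Omega_+(t)$. We write $\vec\nu$ for its outer unit normal, $\mat{\mathcal P}_\Gamma$ for the tangential projection, $\nabs$ for the surface gradient, and $\vec\varkappa=\varkappa\,\vec\nu=\Delta_s\id$ for the mean curvature vector. The velocity of its parameterization is $\vec{\mathcal V}$. The density $\rho$ and the viscosity $\mu$ take the values $\rho_\pm>0$ and $\mu_\pm>0$ in the two phases. Let
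\[
\mat D(\vec u)=\tfrac12(\nabla\vec u+(\nabla\vec u)^T),\qquad
\mat D_s(\vec u)=\tfrac12\,\mat{\mathcal P}_\Gamma(\nabs\vec u+(\nabs\vec u)^T)\,\mat{\mathcal P}_\Gamma ,
\]
and $\mat\sigma=2\mu\,\mat D(\vec u)-p\,\mat{\rm Id}$. With the material derivative $\partial_t^\bullet$, the model of \cite{BGN} reads
\begin{subequations}\label{eq:model}
\begin{alignat}{2}
\rho\,\partial_t^\bullet\vec u-\nabla\cdot\mat\sigma=\vec f,\qquad \nabla\cdot\vec u&=0&\qquad&\text{in }\Omega_\pm(t),\\
[\vec u]_-^+=\vec0,\qquad (\vec{\mathcal V}-\vec u)\cdot\vec\nu&=0&&\text{on }\Gamma(t),\\
\partial_t^\bullet\rho_\Gamma+\rho_\Gamma\,\nabs\cdot\vec u&=0&&\text{on }\Gamma(t),\\
\partial_t^\bullet(\rho_\Gamma\vec u)+\rho_\Gamma\,\vec u\;\nabs\cdot\vec u-\nabs\cdot\mat\sigma_\Gamma&=[\mat\sigma\,\vec\nu]_-^+&&\text{on }\Gamma(t),\\
\partial_t^\bullet\psi+\psi\,\nabs\cdot\vec u-\Ds\,\Delta_s\psi&=0&&\text{on }\Gamma(t),
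\end{alignat}
\end{subequations}
with $\mat\sigma_\Gamma$ from \eqref{eq:stress}, a constant $\Ds\ge0$, and initial conditions. We impose no-slip conditions on one part of $\partial\Omega$ and free-slip conditions on the rest. The space of fields in $[H^1(\Omega)]^d$ that satisfy the corresponding essential conditions is denoted by $\mathbb U$. The inner product and the norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|_0$.

The surface viscosities are continuous functions with
\begin{equation}\label{eq:visc}
\mu_\Gamma\ge0,\qquad \lambda_\Gamma+\tfrac2{d-1}\,\mu_\Gamma\ge0 .
\end{equation}
Let $\psi_\infty\in(0,\infty]$. We assume that $\gamma:[0,\psi_\infty)\to\R$ is locally Lipschitz and nonincreasing, with $\gamma(0)>0$. The function $F\in C([0,\psi_\infty))\cap C^1((0,\psi_\infty))$ satisfies
\[
\gamma(r)=F(r)-r\,F'(r)\quad\text{for } r>0,\qquad F(0)=\gamma(0).
\]
Hence $F'$ is locally Lipschitz on $(0,\psi_\infty)$ and $F''(r)=|\gamma'(r)|/r$ almost everywhere, so that $F$ is convex. These assumptions include the linear and the Langmuir equations of state,
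\begin{equation}\label{eq:eos}
\gamma(r)=\overline\gamma\,(1-\beta r)\qquad\text{and}\qquad
\gamma(r)=\overline\gamma\,\big[1+\beta\,\psi_\infty\ln(1-r/\psi_\infty)\big].
\end{equation}
For $\beta>0$ both of these take negative values.

Let $\ip{\cdot,\cdot}$ be the $L^2$--inner product on the interface, and let $\partial_t^\circ$ be the time derivative that follows $\vec{\mathcal V}$. The weak form of the surfactant equation is
\begin{equation}\label{eq:weak}
\ddt\ip{\psi,\zeta}+\Ds\ip{\nabs\psi,\nabs\zeta}
=\ip{\psi,\partial_t^\circ\zeta}+\ip{\psi\,(\vec u-\vec{\mathcal V}),\nabs\zeta},
\end{equation}
and the surface mass satisfies the same identity with $\Ds=0$. The surface tension exerts the force $\gamma(\psi)\,\varkappa\,\vec\nu+\nabs\gamma(\psi)$. For its tangential part, the Marangoni force, we note that
\begin{equation}\label{eq:ibp}
\ip{\nabs g,\vec w}=-\ip{g,\nabs\cdot\vec w}-\ip{g\,\vec\varkappa,\vec w}.
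\end{equation}
With $\mathcal F(r)=\int_0^r(F'')^{1/2}$, smooth solutions satisfy
\begin{multline}\label{eq:law}
\ddt\mathcal E+2\,(\mu\,\mat D(\vec u),\mat D(\vec u))
+2\ip{\mu_\Gamma(\psi)\,\mat D_s(\vec u),\mat D_s(\vec u)}
+\ip{\lambda_\Gamma(\psi)\,\nabs\cdot\vec u,\nabs\cdot\vec u}\\
+\Ds\ip{\nabs\mathcal F(\psi),\nabs\mathcal F(\psi)}=(\vec f,\vec u),
\end{multline}
see \cite[Section~2]{BGN}. We will prove a fully discrete analogue of \eqref{eq:law}.

For $x\in[0,\psi_\infty)$ and $r\in(0,\psi_\infty)$ we define
\begin{equation}\label{eq:B}
B(x,r)=F(x)-\gamma(r)-x\,F'(r)=\int_x^r\frac{t-x}{t}\,|\gamma'(t)|\,{\rm d}t\ \ge0,
\end{equation}
and we set $B(0,0)=0$. The two expressions agree because they have the same derivative in $r$ and both tend to zero as $r\to x$.

\begin{lem}\label{lem:B}
Let $I\subset[0,\psi_\infty)$ be an interval, let $x\in I$, and suppose that $t\,|\gamma(t)-\gamma(x)|\le E\,|t-x|$ for all $t\in I$. Then
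\begin{equation}\label{eq:B1}
(\gamma(r)-\gamma(x))^2\le2E\,B(x,r)\qquad\text{for all } r\in I,\ r>0 .
\end{equation}
Moreover, $B(x,r)+B(r,x)\ge(\mathcal F(x)-\mathcal F(r))^2$ for all $x,r\in(0,\psi_\infty)$.
\end{lem}
\begin{proof}
We have $\frac12(\gamma(r)-\gamma(x))^2=\int_x^r(\gamma(x)-\gamma(t))\,|\gamma'(t)|\,{\rm d}t$. The factor $\gamma(x)-\gamma(t)$ vanishes or has the sign of $t-x$, and its modulus is at most $E\,|t-x|/t$. Comparing with \eqref{eq:B} gives \eqref{eq:B1}. The second claim follows from $B(x,r)+B(r,x)=(x-r)\int_r^xF''$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{Spatial finite element approximation}\label{sec:3}

We fix a closed connected orientable simplicial $(d-1)$-manifold with $K$ vertices. A polyhedral surface $\Gamma$ is called \emph{admissible} if it is the image of this manifold under an embedding that is affine on each simplex, and if the closure of the enclosed region $\Omega_-$ lies in $\Omega$. In particular, its simplices are nondegenerate. Throughout this section $\Gamma$ is admissible, with measure $|\Gamma|$ and outer normal $\vec\nu$.

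Let $W(\Gamma)$ be the space of continuous piecewise linear functions on $\Gamma$, with nodal basis $\chi_1,\dots,\chi_K$, and let $\uV(\Gamma)=[W(\Gamma)]^d$. A subscript $k$ on a function denotes its value at the $k$-th vertex, and $\pi$ is nodal interpolation. We write $\|\cdot\|$ for the norm of $L^2(\Gamma)$ and use the Frobenius norm for matrices. The mass lumped product $\ip{\cdot,\cdot}^h$ is obtained by applying the vertex quadrature rule on each simplex. We set $a_k=\ip{\chi_k,1}$.

Following \cite{Dziuk}, the discrete curvature vector $\vec\kappa\in\uV(\Gamma)$ is defined by
\begin{equation}\label{eq:kappa}
\ip{\vec\kappa,\vec\eta}^h=-\ip{\nabs\id,\nabs\vec\eta}=-\ip{1,\nabs\cdot\vec\eta}\qquad\forall\,\vec\eta\in\uV(\Gamma).
\end{equation}
Equivalently, $a_k\vec\kappa_k=-\int_\Gamma\nabs\chi_k$. In three dimensions the formula \eqref{eq:ibp} fails for these discrete objects, and this is what restricts \cite[Theorem~3.7]{BGN} to $d=2$. We therefore take its right hand side as the definition of the Marangoni force. For $g\in W(\Gamma)$ and $\vec w\in\uV(\Gamma)$ let
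\begin{subequations}
\begin{align}
\mathcal M(g,\vec w)&=-\ip{g,\nabs\cdot\vec w}-\ip{g\,\vec\kappa,\vec w}^h,\label{eq:M}\\
W_{kl}(\vec w)&=\ip{\chi_k,\vec w_l\cdot\nabs\chi_l}-\ip{\chi_l,\vec w_k\cdot\nabs\chi_k}.\label{eq:W}
\end{align}
\end{subequations}
The number $W_{kl}(\vec w)$ represents the area that the displacement $\vec w$ carries from vertex $k$ to vertex $l$. It vanishes unless the two vertices share an edge. Since $\sum_l\chi_l=1$, we have
\begin{equation}\label{eq:Wsum}
W_{kl}=-W_{lk},\qquad \sum_lW_{kl}(\vec w)=\ip{\chi_k,\nabs\cdot\vec w}+a_k\,\vec\kappa_k\cdot\vec w_k=-\mathcal M(\chi_k,\vec w).
\end{equation}

The next lemma shows that $\mathcal M$ and the upwind fluxes built from $W_{kl}$ are consistent with \eqref{eq:ibp} and \eqref{eq:weak}. It is not needed for the stability proofs. Let $h$ be the largest diameter of a simplex, let $c_0$ be the largest value of $\diam(\sigma)\,|\nabs\chi_k|$ over all simplices $\sigma$ and all $k$, and let $[r]_+=\max\{r,0\}$.

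\begin{lem}\label{lem:cons}
There is a constant $C$, depending only on $c_0$, such that for all $g,\zeta\in W(\Gamma)$ and $\vec w\in\uV(\Gamma)$
\begin{equation}\label{eq:cons1}
|\mathcal M(\zeta,\vec w)-\ip{\nabs\zeta,\vec w}|\le C\,h\,\|\nabs\zeta\|\,\|\nabs\vec w\|,
\end{equation}
where the left hand side vanishes if $d=2$, and
\begin{multline}\label{eq:cons2}
\Big|\sum_{k,l}\zeta_k\big([W_{kl}(\vec w)]_+\,g_k-[W_{lk}(\vec w)]_+\,g_l\big)+\ip{g\,\vec w,\nabs\zeta}\Big|\\
\le C\,h\,\big(\|\vec w\|_{L^\infty}\|\nabs g\|+\|g\|_{L^\infty}\|\nabs\vec w\|\big)\,\|\nabs\zeta\| .
\end{multline}
\end{lem}
\begin{proof}
A simplex $\sigma$ with vertices $k$ and $l$ contributes $W_{kl}^\sigma=\frac{|\sigma|}d(\vec w_l\cdot\nabs\chi_l-\vec w_k\cdot\nabs\chi_k)$ to $W_{kl}$. Denote mean values over $\sigma$ by a subscript $\sigma$. Summing over the vertices of $\sigma$, we obtain
\begin{align}
\sum_{k<l}(\zeta_k-\zeta_l)\,W_{kl}^\sigma
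&=-|\sigma|\sum_k(\zeta_k-\zeta_\sigma)\,\vec w_k\cdot\nabs\chi_k\nonumber\\
&=-\int_\sigma\vec w\cdot\nabs\zeta-|\sigma|\sum_k(\zeta_k-\zeta_\sigma)(\vec w_k-\vec w_\sigma)\cdot\nabs\chi_k .\label{eq:local}
\end{align}
The last term is bounded by $C\,h\,|\sigma|\,|\nabs\zeta|\,|\nabs\vec w|$. For $d=2$ it vanishes, because $(\zeta_k-\zeta_\sigma)(\vec w_k-\vec w_\sigma)$ is the same at both vertices. By \eqref{eq:Wsum}, the left hand sides of \eqref{eq:local} add up to $-\mathcal M(\zeta,\vec w)$. This proves \eqref{eq:cons1}.

The sum in \eqref{eq:cons2} equals $\sum_\sigma\sum_{k<l}(\zeta_k-\zeta_l)\,W^\sigma_{kl}\,g_{kl}$ with $g_{kl}\in\{g_k,g_l\}$. Replacing $g_{kl}$ by $g_\sigma$ changes the contribution of $\sigma$ by at most $C\,h\,|\sigma|\,\|\vec w\|_{L^\infty}|\nabs g|\,|\nabs\zeta|$. The same bound holds for $\int_\sigma(g-g_\sigma)\,\vec w\cdot\nabs\zeta$. Now multiply \eqref{eq:local} by $g_\sigma$ and sum over $\sigma$.
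\end{proof}

We also need a two-sided estimate for the change of area. The upper bound in it is the inequality behind the stability results in \cite{BGN07,BGN08}.

\begin{lem}\label{lem:J}
Let $\vec Y\in\uV(\Gamma)$, and let $J$ be the factor by which $\id+\vec Y$ changes the measure of a simplex. Then $|J-1-\nabs\cdot\vec Y|\le\frac12|\nabs\vec Y|^2$ on each simplex.
\end{lem}
\begin{proof}
Let $\vec t_1,\dots,\vec t_{d-1}$ be orthonormal tangents, with directional derivatives $\partial_i$. If $d=2$, then $J=|\vec t_1+\partial_1\vec Y|$, and so
\[
1+\nabs\cdot\vec Y\le J\le\tfrac12(1+J^2)=1+\nabs\cdot\vec Y+\tfrac12|\nabs\vec Y|^2 .
\]
If $d=3$, let $\vec t_1\times\vec t_2=\vec\nu$. Then $J=|\vec N|$ with $\vec N=(\vec t_1+\partial_1\vec Y)\times(\vec t_2+\partial_2\vec Y)$. Hence
\begin{align*}
J&\le\tfrac12\big(|\vec t_1+\partial_1\vec Y|^2+|\vec t_2+\partial_2\vec Y|^2\big)=1+\nabs\cdot\vec Y+\tfrac12|\nabs\vec Y|^2,\\
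J&\ge\vec\nu\cdot\vec N=1+\nabs\cdot\vec Y+\vec\nu\cdot(\partial_1\vec Y\times\partial_2\vec Y)\ge1+\nabs\cdot\vec Y-\tfrac12|\nabs\vec Y|^2 .\qedhere
\end{align*}
\end{proof}

For the diffusion we use weights $d_{kl}=d_{lk}\ge0$ with $d_{kk}=0$. If $d=2$, we take $d_{kl}=-\ip{\nabs\chi_k,\nabs\chi_l}$ for $k\ne l$. If $d=3$, this choice can be negative, and we use the following result from \cite{BS}. Every closed piecewise flat surface has a geodesic triangulation with the same vertices, possibly with loops and multiple edges, in which the two angles $\phi_e,\phi_e'$ opposite to any edge $e$ add up to at most $180^\circ$. It is obtained by finitely many intrinsic edge flips. We let $d_{kl}$ be the sum of $\frac12(\cot\phi_e+\cot\phi'_e)\ge0$ over the edges of this triangulation that join $k$ and $l$.

In both cases $\sum_{k<l}d_{kl}(\zeta_k-\zeta_l)^2$ is the Dirichlet integral over $\Gamma$ of a piecewise linear function with the nodal values $\zeta_k$. If $\Gamma$ has no obtuse angles, the weights are those of the usual stiffness matrix. For $r\in[0,\psi_\infty)^K$ we define the discrete dissipation
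\[
\mathcal I(r)=\sum_{k<l}d_{kl}\,(\mathcal F(r_k)-\mathcal F(r_l))^2 .
\]

We can now describe the transport step. Let $\tilde a_k>0$ be new vertex areas, let $\vec w\in\uV(\Gamma)$ and let $\vartheta\ge0$. Set
\begin{equation}\label{eq:Tb}
T_{kl}=[W_{kl}(\vec w)]_++\vartheta\,d_{kl},\qquad
b_k=\tilde a_k+\sum_lW_{kl}(\vec w)=\tilde a_k+\sum_l(T_{kl}-T_{lk}).
\end{equation}
Given $x\in\R^K$, we seek $r\in\R^K$ with
\begin{equation}\label{eq:tr}
\tilde a_k\,r_k+\sum_l(T_{kl}\,r_k-T_{lk}\,r_l)=a_k\,x_k,\qquad k=1,\dots,K .
\end{equation}
One may think of $b_k$ as the new area of the material that belonged to vertex $k$. It is not assumed to be positive.

\begin{lem}\label{lem:tr}
The system \eqref{eq:tr} has a unique solution $r=R\,x$, and
\begin{equation}\label{eq:R}
R_{kl}\ge0,\qquad R_{kk}>0,\qquad\sum_k\tilde a_k\,R_{kl}=a_l .
\end{equation}
If $a_kx_k\le b_k\psi_*$ for some $\psi_*\in\R$ and all $k$, then $r_k\le\psi_*$ for all $k$. If $x,r\in[0,\psi_\infty)^K$, then $r_k=0$ implies $x_k=0$, and
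\begin{equation}\label{eq:ent}
\sum_k\tilde a_kF(r_k)+\vartheta\,\mathcal I(r)+\sum_ka_kB(x_k,r_k)\le\sum_ka_kF(x_k)+\sum_k(b_k-a_k)\,\gamma(r_k).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $r$ solves \eqref{eq:tr} with $x\ge0$, and let $N=\{k:r_k<0\}$. Summing over $k\in N$ gives
\[
\sum_{k\in N}\tilde a_kr_k+\sum_{k\in N,\ l\notin N}(T_{kl}r_k-T_{lk}r_l)\ge0,
\]
which is impossible unless $N$ is empty. Applied to $\pm r$ with $x=0$, this shows uniqueness and hence existence. It also shows that $R_{kl}\ge0$. For $x\ge0$ we then have $(\tilde a_k+\sum_lT_{kl})\,r_k\ge a_kx_k$, and so $R_{kk}>0$. Summing \eqref{eq:tr} over all $k$ gives the last claim in \eqref{eq:R}. By \eqref{eq:Tb}, the vector $(\psi_*-r_k)_k$ solves \eqref{eq:tr} with the right hand side $b_k\psi_*-a_kx_k$. This yields the upper bound.

Now let $x,r\in[0,\psi_\infty)^K$. If $r_k>0$, we multiply \eqref{eq:tr} by $F'(r_k)$, multiply the identity $\tilde a_k+\sum_l(T_{kl}-T_{lk})=b_k$ by $\gamma(r_k)$, and add the results. Since $\gamma(r_k)+y\,F'(r_k)=F(y)-B(y,r_k)$, we obtain
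\begin{multline}\label{eq:node}
\tilde a_kF(r_k)+\sum_l\big(T_{kl}F(r_k)-T_{lk}F(r_l)\big)+\sum_{l:\,T_{lk}>0}T_{lk}\,B(r_l,r_k)+a_kB(x_k,r_k)\\
=a_kF(x_k)+(b_k-a_k)\,\gamma(r_k).
\end{multline}
If $r_k=0$, then \eqref{eq:tr} forces $x_k=0$, and $r_l=0$ whenever $T_{lk}>0$. In this case \eqref{eq:node} follows from \eqref{eq:Tb} and $F(0)=\gamma(0)$.

We sum \eqref{eq:node} over $k$, and the second term on the left drops out. If $\vartheta\,d_{kl}>0$, then $r_k$ and $r_l$ are both zero or both positive. Hence $T_{lk}\ge\vartheta\,d_{kl}$ and Lemma~\ref{lem:B} show that the third terms add up to at least $\vartheta\,\mathcal I(r)$.
\end{proof}

\section{Fully discrete finite element approximation}\label{sec:4}

Let $\tau>0$ be the time step size. The discrete state at level $m$ consists of a surface $\Gamma^m$, a bulk velocity $\vec U^m$, a surface velocity $\vec U_\Gamma^m\in\uV(\Gamma^m)$, a surface density $\rho_\Gamma^m\in W(\Gamma^m)$ and a concentration $\Psi^m\in W(\Gamma^m)$. We call the state \emph{admissible} if $\Gamma^m$ is admissible, $\rho_\Gamma^m\ge0$ and $0\le\Psi^m<\psi_\infty$. Unless indicated otherwise, the objects of Section~\ref{sec:3}, such as $\ip{\cdot,\cdot}$, $a_k$, $\vec\nu$, $\vec\kappa$, $\mathcal M$ and $\mathcal I$, refer to $\Gamma^m$. The volume of the enclosed region $\Omega^m_-$ is $v^m$.

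For the step from $m$ to $m+1$ we choose finite dimensional spaces $\mathbb U^m\subset\mathbb U\cap[W^{1,\infty}(\Omega)]^d$ and $\mathbb P^m\subset L^2(\Omega)$. As in \cite{BGNns}, the pressure space contains the characteristic function of $\Omega_-^m$. No inf-sup condition is needed. The approximations $\rho^m$ and $\mu^m$ of the bulk density and viscosity take values between $\rho_-$ and $\rho_+$, and between $\mu_-$ and $\mu_+$, respectively. The force is $\vec f^{m+1}\in[L^2(\Omega)]^d$. Initially we are given $\vec U^0\in\mathbb U^0$, and we set $\rho^{-1}=\rho^0$ and $\vec U_\Gamma^0=\pi\vec U^0$. The discrete energy is
\[
\mathcal E^m=\tfrac12(\rho^{m-1}\vec U^m,\vec U^m)+\tfrac12\ip{\rho_\Gamma^m,|\vec U_\Gamma^m|^2}^h_{\Gamma^m}+\ip{F(\Psi^m),1}^h_{\Gamma^m}.
\]

\subsection{A linear scheme}

For the viscous, inertial and forcing terms we use
\begin{align*}
\mathcal Q^m(\vec U,\vec\xi)&=2(\mu^m\mat D(\vec U),\mat D(\vec\xi))
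+2\ip{\mu_\Gamma(\Psi^m)\,\mat D_s(\pi\vec U),\mat D_s(\pi\vec\xi)}^h\\
&\quad+\ip{\lambda_\Gamma(\Psi^m)\,\nabs\cdot\pi\vec U,\nabs\cdot\pi\vec\xi}^h,\\
\mathcal A^m(\vec U,\vec\xi)&=\tfrac1{2\tau}\big((\rho^m+\rho^{m-1})\,\vec U,\vec\xi\big)
+\tfrac1\tau\ip{\rho_\Gamma^m\vec U,\vec\xi}^h+\mathcal Q^m(\vec U,\vec\xi)\\
&\quad+\tfrac12\big(\rho^m,[(\vec U^m\cdot\nabla)\vec U]\cdot\vec\xi-[(\vec U^m\cdot\nabla)\vec\xi]\cdot\vec U\big),\\
\mathcal L^m(\vec\xi)&=\tfrac1\tau(\rho^{m-1}\vec U^m,\vec\xi)+\tfrac1\tau\ip{\rho_\Gamma^m\vec U_\Gamma^m,\vec\xi}^h+(\vec f^{m+1},\vec\xi).
\end{align*}
The bulk and viscous terms are those of \cite{BGN}. Since $|\mat D_s(\vec w)|^2\ge\frac1{d-1}(\nabs\cdot\vec w)^2$, the assumption \eqref{eq:visc} gives $\mathcal Q^m(\vec U,\vec U)\ge2(\mu^m\mat D(\vec U),\mat D(\vec U))\ge0$.

The scheme depends on an interval $I^m\subset[0,\psi_\infty)$ that contains $0$ and all $\Psi_k^m$, and on numbers $\alpha^m$ and $E^m\ge0$ with
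\begin{equation}\label{eq:par}
|\gamma(t)|\le\alpha^m,\qquad t\,|\gamma(t)-\gamma(\Psi_k^m)|\le E^m\,|t-\Psi_k^m|\qquad\forall\,t\in I^m,\ k=1,\dots,K .
\end{equation}
Thus $E^m$ plays the role of the Gibbs elasticity $\psi\,|\gamma'(\psi)|$. With a further parameter $\Lambda^m\ge0$, and with a bar denoting the mean value over $\Gamma^m$, let
\[
\mathcal S^m(\vec Y,\vec\eta)=\ip{\nabs\vec Y,\nabs\vec\eta}+2(\Lambda^m)^2\ip{\vec Y-\overline Y,\vec\eta-\overline\eta}.
\]
Explicit choices of these parameters are given below. Finally, for $\vec\xi\in\mathbb U^m$ and $\vec\eta\in\uV(\Gamma^m)$ we define
\begin{equation}\label{eq:ell}
\ell_k(\vec\xi,\vec\eta)=\tau\ip{\chi_k,\nabs\cdot\pi\vec\xi}+a_k\,\vec\kappa_k\cdot(\tau\,\vec\xi_k-\vec\eta_k).
\end{equation}
By \eqref{eq:M} and \eqref{eq:Wsum}, this functional satisfies
\begin{subequations}
\begin{align}
\sum_kg_k\,\ell_k(\vec\xi,\vec\eta)&=-\tau\,\mathcal M(g,\pi\vec\xi)-\ip{g\,\vec\kappa,\vec\eta}^h\qquad\forall\,g\in W(\Gamma^m),\label{eq:ell1}\\
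\ell_k(\vec\xi,\vec\eta)&=\ip{\chi_k,\nabs\cdot\vec\eta}+\sum_lW_{kl}(\tau\,\pi\vec\xi-\vec\eta).\label{eq:ell2}
\end{align}
\end{subequations}
The first identity links $\ell_k$ to the surface forces. The second shows that $\ell_k$ is the linearized change of material area.

\medskip\noindent\textbf{Flow step.} Find $\vec U^{m+1}\in\mathbb U^m$, $P^{m+1}\in\mathbb P^m$, a displacement $\vec Y\in\uV(\Gamma^m)$, and $\kappa_\gamma,G\in W(\Gamma^m)$ such that
\begin{subequations}\label{eq:flow}
\begin{align}
&\mathcal A^m(\vec U^{m+1},\vec\xi)-(P^{m+1},\nabla\cdot\vec\xi)-\ip{\kappa_\gamma\vec\nu,\vec\xi}-\mathcal M(G,\pi\vec\xi)=\mathcal L^m(\vec\xi),\label{eq:fa}\\
&(\nabla\cdot\vec U^{m+1},\varphi)=0,\label{eq:fb}\\
&\ip{\vec Y,\chi\,\vec\nu}^h=\tau\ip{\vec U^{m+1},\chi\,\vec\nu},\label{eq:fc}\\
&\ip{\kappa_\gamma\vec\nu,\vec\eta}^h-\ip{G\,\vec\kappa,\vec\eta}^h+\alpha^m\mathcal S^m(\vec Y,\vec\eta)=0,\label{eq:fd}\\
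&G_k=\gamma(\Psi_k^m)+E^m\,\ell_k(\vec U^{m+1},\vec Y)/a_k\label{eq:fe}
\end{align}
\end{subequations}
for all $\vec\xi\in\mathbb U^m$, $\varphi\in\mathbb P^m$, $\chi\in W(\Gamma^m)$, $\vec\eta\in\uV(\Gamma^m)$ and $k=1,\dots,K$. Here $G$ approximates $\gamma(\psi)$, and $\kappa_\gamma$ approximates $\gamma(\psi)\,\varkappa$. Then set $\Gamma^{m+1}=(\id+\vec Y)(\Gamma^m)$.

\medskip\noindent\textbf{Transport step.} Let $R^\vartheta$ be the matrix of Lemma~\ref{lem:tr} for $\vec w=\tau\,\pi\vec U^{m+1}-\vec Y$ and for the vertex areas $\tilde a_k$ of $\Gamma^{m+1}$. Define the new nodal values by
\begin{equation}\label{eq:trans}
\begin{gathered}
\Psi_k^{m+1}=\sum_lR^{\tau\Ds}_{kl}\,\Psi_l^m,\qquad
\rho_{\Gamma,k}^{m+1}=\sum_lR^0_{kl}\,\rho^m_{\Gamma,l},\\
\rho_{\Gamma,k}^{m+1}\,\vec U_{\Gamma,k}^{m+1}=\sum_lR^0_{kl}\,\rho^m_{\Gamma,l}\,\vec U_l^{m+1},
\end{gathered}
\end{equation}
where $\vec U_l^{m+1}$ is the value of $\vec U^{m+1}$ at the $l$-th vertex of $\Gamma^m$. If $\rho_{\Gamma,k}^{m+1}=0$, both sides of the last equation vanish, and we set $\vec U_{\Gamma,k}^{m+1}=\vec0$. By \eqref{eq:cons2}, these are implicit upwind discretizations of \eqref{eq:weak} and of its analogues for surface mass and momentum.

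\medskip
Let $\mathbb Z^m$ be the space of pairs in $\mathbb U^m\times\uV(\Gamma^m)$ that satisfy \eqref{eq:fb} and \eqref{eq:fc}. For $z=(\vec U,\vec Y)$ and $z'=(\vec\xi,\vec\eta)$ let
\begin{align*}
\mathfrak a(z,z')&=\tau\,\mathcal A^m(\vec U,\vec\xi)+E^m\sum_k\frac{\ell_k(z)\,\ell_k(z')}{a_k}+\alpha^m\mathcal S^m(\vec Y,\vec\eta),\\
\mathfrak l(z')&=\tau\,\mathcal L^m(\vec\xi)-\sum_k\gamma(\Psi_k^m)\,\ell_k(z').
\end{align*}

\begin{lem}\label{lem:ex}
Let the state at level $m$ be admissible. Then $\mathfrak a$ is positive definite on $\mathbb Z^m$. The system \eqref{eq:flow} has a solution, and $(\vec U^{m+1},\vec Y)$ is the unique $z_\lin\in\mathbb Z^m$ with
\begin{equation}\label{eq:red}
\mathfrak a(z_\lin,z')=\mathfrak l(z')\qquad\forall\,z'\in\mathbb Z^m .
\end{equation}
\end{lem}
\begin{proof}
The convection term is skew-symmetric, and $\alpha^m\ge\gamma(0)>0$. So $\mathfrak a(z,z)\ge0$, and equality implies that $\vec U=\vec0$ and that $\vec Y$ is a constant $\vec c$. By the divergence theorem,
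\begin{equation}\label{eq:const}
\ip{\vec c,(\vec c\cdot\id)\,\vec\nu}^h=\int_{\Gamma^m}(\vec c\cdot\id)\,\vec c\cdot\vec\nu=|\vec c|^2\,v^m .
\end{equation}
Hence \eqref{eq:fc} gives $\vec c=\vec0$, and \eqref{eq:red} has a unique solution.

Define $G$ by \eqref{eq:fe}. By \eqref{eq:ell1}, the equations \eqref{eq:fa} and \eqref{eq:fd} together say that
\[
\mathfrak a(z,z')-\mathfrak l(z')=\tau(P^{m+1},\nabla\cdot\vec\xi)+\tau\ip{\kappa_\gamma\vec\nu,\vec\xi}-\ip{\kappa_\gamma\vec\nu,\vec\eta}^h
\]
for $z=(\vec U^{m+1},\vec Y)$ and all $z'=(\vec\xi,\vec\eta)\in\mathbb U^m\times\uV(\Gamma^m)$. The right hand side is a general linear combination of the constraints that define $\mathbb Z^m$. Such $P^{m+1}$ and $\kappa_\gamma$ therefore exist if and only if the left hand side vanishes on $\mathbb Z^m$.
\end{proof}

The multipliers $P^{m+1}$ and $\kappa_\gamma$ need not be unique, but the new state does not depend on them. Both of our stability theorems rest on the next lemma.

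\begin{lem}\label{lem:key}
Let the state at level $m$ be admissible, let \eqref{eq:par} hold, and let $z=(\vec U^{m+1},\vec Y)\in\mathbb Z^m$. Let $\Gamma^{m+1}$ be any polyhedral surface with the same connectivity as $\Gamma^m$ and with vertex areas $\tilde a_k>0$. Define the new state by \eqref{eq:trans}, and let
\begin{equation}\label{eq:e}
e_k=\tilde a_k-a_k-\ip{\chi_k,\nabs\cdot\vec Y}.
\end{equation}
Then $\rho_\Gamma^{m+1}$ and $\Psi^{m+1}$ are nonnegative, positive nodal values remain positive, and
\begin{equation}\label{eq:mass}
\int_{\Gamma^{m+1}}\rho_\Gamma^{m+1}=\int_{\Gamma^m}\rho_\Gamma^m,\qquad\int_{\Gamma^{m+1}}\Psi^{m+1}=\int_{\Gamma^m}\Psi^m .
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:three}
\mathfrak a(z,z)\le\mathfrak l(z),\qquad\sum_k|e_k|\le\tfrac34\,\mathcal S^m(\vec Y,\vec Y),\qquad\Psi_k^{m+1}\in I^m\quad\forall\,k .
\end{equation}
Then
\begin{multline}\label{eq:stab}
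\mathcal E^{m+1}+\tau\,\mathcal Q^m(\vec U^{m+1},\vec U^{m+1})+\tau\,\Ds\,\mathcal I(\Psi^{m+1})+\tfrac14\,\alpha^m\mathcal S^m(\vec Y,\vec Y)\\
\le\mathcal E^m+\tau\,(\vec f^{m+1},\vec U^{m+1}).
\end{multline}
\end{lem}
\begin{proof}
The signs and \eqref{eq:mass} follow from \eqref{eq:R}. We prove \eqref{eq:stab} in three steps, and write $\ell_k=\ell_k(z)$.

\emph{Surface free energy.} By \eqref{eq:Tb} and \eqref{eq:ell2},
\begin{equation}\label{eq:b}
b_k-a_k=\ell_k+e_k .
\end{equation}
Let $x_k=\Psi_k^m$ and $r_k=\Psi_k^{m+1}$. The bound \eqref{eq:B1} holds for $x_k$ and $r_k$, trivially so if $r_k=x_k=0$. With Young's inequality and \eqref{eq:par} we obtain
\begin{align*}
(b_k-a_k)\,\gamma(r_k)&=\gamma(x_k)\,\ell_k+(\gamma(r_k)-\gamma(x_k))\,\ell_k+\gamma(r_k)\,e_k\\
&\le\gamma(x_k)\,\ell_k+a_kB(x_k,r_k)+\frac{E^m\ell_k^2}{2a_k}+\alpha^m|e_k| .
\end{align*}
Inserting this into \eqref{eq:ent} yields
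\begin{multline}\label{eq:s1}
\ip{F(\Psi^{m+1}),1}^h_{\Gamma^{m+1}}-\ip{F(\Psi^m),1}^h+\tau\,\Ds\,\mathcal I(\Psi^{m+1})\\
\le\sum_k\Big(\gamma(\Psi_k^m)\,\ell_k+\frac{E^m\ell_k^2}{2a_k}\Big)+\tfrac34\,\alpha^m\mathcal S^m(\vec Y,\vec Y).
\end{multline}

\emph{Surface kinetic energy.} The Cauchy--Schwarz inequality with the weights $R^0_{kl}\,\rho^m_{\Gamma,l}\ge0$ gives
$\rho_{\Gamma,k}^{m+1}|\vec U_{\Gamma,k}^{m+1}|^2\le\sum_lR^0_{kl}\,\rho_{\Gamma,l}^m|\vec U_l^{m+1}|^2$.
We multiply by $\tilde a_k$, sum over $k$ and use \eqref{eq:R}. This gives
\begin{equation}\label{eq:s2}
\ip{\rho_\Gamma^{m+1},|\vec U_\Gamma^{m+1}|^2}^h_{\Gamma^{m+1}}\le\ip{\rho_\Gamma^m,|\vec U^{m+1}|^2}^h .
\end{equation}

\emph{Momentum balance.} In $\mathfrak a(z,z)\le\mathfrak l(z)$ we estimate the two inertial terms of $\mathcal L^m$ by Young's inequality. The result is
\begin{multline}\label{eq:s3}
\tfrac12(\rho^m\vec U^{m+1},\vec U^{m+1})+\tfrac12\ip{\rho_\Gamma^m,|\vec U^{m+1}|^2}^h+\tau\,\mathcal Q^m(\vec U^{m+1},\vec U^{m+1})\\
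+\sum_k\Big(\gamma(\Psi_k^m)\,\ell_k+\frac{E^m\ell_k^2}{a_k}\Big)+\alpha^m\mathcal S^m(\vec Y,\vec Y)\\
\le\tfrac12(\rho^{m-1}\vec U^m,\vec U^m)+\tfrac12\ip{\rho_\Gamma^m,|\vec U_\Gamma^m|^2}^h+\tau\,(\vec f^{m+1},\vec U^{m+1}).
\end{multline}
Adding \eqref{eq:s1}, one half of \eqref{eq:s2}, and \eqref{eq:s3} proves \eqref{eq:stab}.
\end{proof}

We now specify the parameters for a bounded surface tension. Let $\hat\psi^m=\max_k\Psi_k^m$.

\begin{thm}\label{thm:lin}
Let $d\in\{2,3\}$ and $\tau>0$. Let $\psi_\infty=\infty$, let $\gamma$ be bounded, and choose $I^m=[0,\infty)$, $\Lambda^m=0$ and
\[
\alpha^m=\sup|\gamma|,\qquad E^m=2\max\big\{\gamma(0)-\inf\gamma,\ \hat\psi^m\,\|\gamma'\|_{L^\infty(0,2\hat\psi^m)}\big\}.
\]
If the state at level $m$ is admissible, then the linear system \eqref{eq:flow} determines $\vec U^{m+1}$ and $\Gamma^{m+1}$ uniquely. If the simplices of $\Gamma^{m+1}$ are nondegenerate, then the linear transport step \eqref{eq:trans} has a unique solution. It satisfies $\rho_\Gamma^{m+1}\ge0$, $\Psi^{m+1}\ge0$, the conservation laws \eqref{eq:mass} and the energy inequality \eqref{eq:stab}.
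\end{thm}
\begin{proof}
We first check \eqref{eq:par}. For $t\le2\hat\psi^m$ it follows from the Lipschitz bound on $\gamma$. For $t>2\hat\psi^m$ it follows from $t\le2(t-\Psi_k^m)$. Solvability is given by Lemmas~\ref{lem:ex} and~\ref{lem:tr}.

It remains to verify \eqref{eq:three}. The first condition holds with equality by \eqref{eq:red}, and the third holds because $\Psi^{m+1}\ge0$. Since $\tilde a_k=\ip{\chi_k,J}$, Lemma~\ref{lem:J} gives $\sum_k|e_k|\le\frac12\|\nabs\vec Y\|^2$, which implies the second.
\end{proof}

\begin{rem}\rm
The nondegeneracy in Theorem~\ref{thm:lin} is also assumed in \cite[Section~4]{BGN}. If $\gamma=\overline\gamma$ is constant, then $E^m=0$, $G=\alpha^m=\overline\gamma$ and $\mathcal M(G,\cdot)=0$, and \eqref{eq:fd} becomes
\[
\ip{\kappa_\gamma\vec\nu,\vec\eta}^h+\overline\gamma\ip{\nabs(\id+\vec Y),\nabs\vec\eta}=0 .
\]
For $\rho_\Gamma=0$ and a fixed bulk mesh we thus recover the scheme and the stability result of \cite[Theorem~4.4]{BGN}.

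For any equation of state and any $\psi_*\in(0,\psi_\infty)$, Theorem~\ref{thm:lin} applies to $\gamma(\min\{r,\psi_*\})$. This amounts to continuing $F$ beyond $\psi_*$ by its tangent line. It gives an unconditionally stable linear scheme, whose energy is the original one as long as $\Psi^m\le\psi_*$.
\end{rem}

\subsection{General equations of state and volume conservation}

One would like a linear scheme that also guarantees $\Psi^{m+1}<\psi_\infty$ for the Langmuir law. The following observation shows that this is impossible within a natural class of schemes. We call $\Gamma^m$ \emph{conformal}, as in \cite{BGN08}, if there is a $\kappa\in W(\Gamma^m)$ with $\ip{\kappa\,\vec\nu,\vec\eta}^h=\ip{\vec\kappa,\vec\eta}^h$ for all $\vec\eta\in\uV(\Gamma^m)$. Equilateral polygons are examples. Let $\mathbb U_0^m$ be the set of fields in $\mathbb U^m$ that satisfy \eqref{eq:fb}.

\begin{prop}\label{prop:no}
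Let $\psi_\infty<\infty$ and $\tau>0$. Let $\Gamma^m$ be admissible and conformal, and suppose that it is not a discrete equilibrium, in the sense that $\ip{\kappa\,\vec\nu,\vec U_*}>0$ for some $\vec U_*\in\mathbb U_0^m$. Consider any time step that conserves the surfactant and has the following properties for all constant concentrations $\Psi^m=\psi\in(0,\psi_\infty)$.
\begin{itemize}
\item[(i)] $\Gamma^{m+1}=(\id+\vec Y)(\Gamma^m)$, where $\vec Y$ satisfies \eqref{eq:fc} and $\|\nabs\vec Y\|\le C\,\|\vec U^{m+1}\|_0$, with $C$ independent of $\psi$ and of the force.
\item[(ii)] Every element of $\mathbb U_0^m$ occurs as $\vec U^{m+1}$ for some force.
\end{itemize}
Then $\max\Psi^{m+1}>\psi_\infty$ for some $\psi<\psi_\infty$ and some force.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:J}, \eqref{eq:kappa} and \eqref{eq:fc},
\[
|\Gamma^{m+1}|\le|\Gamma^m|-\tau\ip{\kappa\,\vec\nu,\vec U^{m+1}}+\tfrac12C^2\|\vec U^{m+1}\|_0^2 .
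\]
Choose the force such that $\vec U^{m+1}=t\,\vec U_*$, with a small $t>0$ that is independent of $\psi$. Then $|\Gamma^{m+1}|\le|\Gamma^m|-c$, with $c>0$ independent of $\psi$. The mean value of $\Psi^{m+1}$ is $\psi\,|\Gamma^m|/|\Gamma^{m+1}|$, which exceeds $\psi_\infty$ if $\psi$ is close to $\psi_\infty$.
\end{proof}

If the vertex normals $\int_{\Gamma^m}\chi_k\vec\nu$ are nonzero, then (i) and (ii) hold for the preferred scheme of \cite{BGN}, and for \eqref{eq:flow} with $\Lambda^m=0$ and any $\alpha^m>0$, $E^m\ge0$. Indeed, on a conformal surface both schemes select the $\vec Y$ that minimizes $\|\nabs\vec Y\|$ subject to \eqref{eq:fc}. This is a linear function of $\vec U^{m+1}$ that does not depend on $\psi$, and the force can be chosen to balance the momentum equation.

We therefore limit the deformation in a single step. For an admissible state let
\begin{equation}\label{eq:thr}
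\delta^m=\frac12\Big(1-\frac{\hat\psi^m}{\psi_\infty}\Big),\qquad
\Lambda^m=\frac{|\Gamma^m|}{v^m},\qquad
\varrho^m=\min\Big\{\frac1{8\Lambda^m},\ \frac{\dist(\Gamma^m,\partial\Omega)}{1+\Lambda^m\diam\Gamma^m}\Big\},
\end{equation}
where $\delta^m=\frac12$ if $\psi_\infty=\infty$. Then $\delta^m\in(0,\frac12]$, $\varrho^m>0$ and $\psi_*^m:=\hat\psi^m/(1-\delta^m)<\psi_\infty$. We choose
\begin{equation}\label{eq:par2}
I^m=[0,\psi_*^m],\qquad\alpha^m=\max_{I^m}|\gamma|,\qquad E^m=\psi_*^m\,\|\gamma'\|_{L^\infty(I^m)},
\end{equation}
so that \eqref{eq:par} holds. Let $\Lip(\vec Y)$ be the Lipschitz constant of $\vec Y$ on $\Gamma^m$ with respect to the Euclidean distance of $\R^d$. It is a seminorm on $\uV(\Gamma^m)$. Define $\mathcal K^m$ as the set of all $z=(\vec U,\vec Y)\in\mathbb Z^m$ with
\begin{equation}\label{eq:K}
\Lip(\vec Y)\le\tfrac12\delta^m,\qquad\|\vec Y\|_{L^\infty}\le\varrho^m,\qquad
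\ell_k(z)\ge-\tfrac12\delta^m a_k\quad\forall\,k .
\end{equation}
This set is closed and convex, and it contains $0$.

\medskip\noindent\textbf{Constrained scheme.} Determine $z=(\vec U^{m+1},\vec Y)\in\mathcal K^m$ by one of the two rules
\begin{subequations}\label{eq:rule}
\begin{align}
&\mathfrak a(z,z'-z)\ge\mathfrak l(z'-z)\qquad\forall\,z'\in\mathcal K^m,\label{eq:VI}\\
&z=\theta\,z_\lin,\qquad\theta=\max\{t\in[0,1]:t\,z_\lin\in\mathcal K^m\}.\label{eq:theta}
\end{align}
\end{subequations}
Both give $z=z_\lin$ whenever $z_\lin\in\mathcal K^m$. Let $v^*$ be the volume enclosed by $(\id+\vec Y)(\Gamma^m)$, and let $\vec c$ be the mean value of $\id+\vec Y$ over $\Gamma^m$. Set
\begin{equation}\label{eq:dil}
s=(v^m/v^*)^{1/d},\qquad\vec X=\vec c+s\,(\id+\vec Y-\vec c),\qquad\Gamma^{m+1}=\vec X(\Gamma^m).
\end{equation}
Then perform the transport step \eqref{eq:trans}, with the vertex areas of this surface and with $\vec w=\tau\,\pi\vec U^{m+1}-\vec Y$ as before.

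\begin{lem}\label{lem:geo}
Let the state at level $m$ be admissible and let $z\in\mathcal K^m$. Then \eqref{eq:dil} defines an admissible surface with $v^{m+1}=v^m$, and the numbers \eqref{eq:e} satisfy
\begin{equation}\label{eq:geo}
|e_k|\le\tfrac14\delta^ma_k,\qquad\sum_k|e_k|\le\tfrac34\,\mathcal S^m(\vec Y,\vec Y).
\end{equation}
\end{lem}
\begin{proof}
We omit the index $m$. Since $\Lip(\vec Y)\le\frac14$, the maps $\id+t\,(\vec Y-\overline Y)$, $t\in[0,1]$, are embeddings. The last of them encloses the volume $v^*$. Let $\vec N_t$ be their outer normals multiplied by their area factors, so that $\vec N_0=\vec\nu$ and $|\vec N_1|=J$. For $d=3$ we have $\vec N_t=(\vec t_1+t\,\partial_1\vec Y)\times(\vec t_2+t\,\partial_2\vec Y)$. For $d=2$ the vector $\vec N_t$ is a rotation of $\vec t_1+t\,\partial_1\vec Y$, and we put $\partial_2\vec Y=\vec0$. From $|\partial_i\vec Y|\le\frac12\delta\le\frac14$ we obtain $|\nabs\vec Y|^2\le\frac12\delta^2$, $J\le\frac{25}{16}$ and
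\[
|\vec N_t-\vec\nu|\le t\,\big(|\partial_1\vec Y|+|\partial_2\vec Y|+|\partial_1\vec Y|\,|\partial_2\vec Y|\big)
\le\tfrac98\,t\,\big(|\partial_1\vec Y|+|\partial_2\vec Y|\big)\le\tfrac85\,t\,|\nabs\vec Y| .
\]

We choose $\chi=1$ in \eqref{eq:fc} and the characteristic function of $\Omega_-$ in \eqref{eq:fb}. This gives $\ip{\vec Y,\vec\nu}=0$. Also $\ip{\overline Y,\vec\nu}=0$, as the surface is closed. The transport theorem now yields
\[
v^*-v=\int_0^1\ip{\vec Y-\overline Y,\vec N_t}{\rm d}t=\int_0^1\ip{\vec Y-\overline Y,\vec N_t-\vec\nu}{\rm d}t .
\]
Hence $\varepsilon=v^*/v-1$ satisfies $|\varepsilon|\le\frac45\,\omega$, where
\[
\omega:=\frac{\|\vec Y-\overline Y\|\,\|\nabs\vec Y\|}{v}\le\Lambda\,\varrho\,\delta\le\frac\delta8\le\frac1{16}.
\]
For $|\varepsilon|\le\frac1{20}$ and $0<p\le\frac23$, the derivative of $(1+\varepsilon)^{-p}$ has modulus at most $\frac23(\frac{20}{19})^2<\frac45$. Since $s^{d-1}=(1+\varepsilon)^{-(d-1)/d}$, it follows that
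\begin{equation}\label{eq:s}
|s-1|\le|s^{d-1}-1|\le\tfrac{16}{25}\,\omega,\qquad|s^{d-1}-1|\,J\le\omega .
\end{equation}

We have $e_k=\ip{\chi_k,s^{d-1}J-1-\nabs\cdot\vec Y}$. By Lemma~\ref{lem:J} and \eqref{eq:s},
\[
|s^{d-1}J-1-\nabs\cdot\vec Y|\le\tfrac12|\nabs\vec Y|^2+\omega\le\tfrac14\delta^2+\tfrac18\delta\le\tfrac14\delta .
\]
This proves the first bound in \eqref{eq:geo}. The second follows from
\[
\sum_k|e_k|\le\tfrac12\|\nabs\vec Y\|^2+\Lambda\,\|\vec Y-\overline Y\|\,\|\nabs\vec Y\|
\le\tfrac34\|\nabs\vec Y\|^2+\Lambda^2\|\vec Y-\overline Y\|^2 .
\]

The map $\vec X$ is an embedding, and its image encloses the volume $s^dv^*=v$. The point $\vec c$ lies in the convex hull of $(\id+\vec Y)(\Gamma)$, so that $|\id+\vec Y-\vec c|\le\frac54\diam\Gamma$. Therefore
\[
|\vec X-\id|\le\varrho+\tfrac54\,|s-1|\diam\Gamma<\varrho\,(1+\Lambda\diam\Gamma)\le\dist(\Gamma,\partial\Omega).
\]
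Thus the straight homotopy from $\id$ to $\vec X$ stays in $\Omega$. The winding number about any point outside $\Omega$ remains zero, and so $\Gamma^{m+1}$ is admissible.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$ and $\tau>0$. Let $\gamma$, $\mu_\Gamma$, $\lambda_\Gamma$ and $\Ds$ be as in Section~\ref{sec:2}, and let the initial state be admissible. Then the constrained scheme, with either rule in \eqref{eq:rule}, determines a unique state at every time level. For all $m\ge0$ the following hold.
\begin{itemize}
\item[(i)] The surface $\Gamma^m$ is embedded, has nondegenerate simplices and lies in $\Omega$.
\item[(ii)] $\rho_\Gamma^m\ge0$ and $0\le\Psi^m<\psi_\infty$, and positive initial values remain positive.
\item[(iii)] The volumes of both phases, the total surface mass and the total amount of surfactant are equal to their initial values.
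\item[(iv)] The energy inequality \eqref{eq:stab} holds.
\end{itemize}
\end{thm}
\begin{proof}
We argue by induction, and assume that the state at level $m$ is admissible. By Lemma~\ref{lem:ex}, the form $\mathfrak a$ is coercive on the finite dimensional space $\mathbb Z^m$. A variational inequality for a bounded coercive bilinear form on a nonempty closed convex subset of a Hilbert space has a unique solution \cite[Theorem~II.2.1]{KS}. So \eqref{eq:VI} defines $z$ uniquely, and $z'=0$ gives $\mathfrak a(z,z)\le\mathfrak l(z)$. For the rule \eqref{eq:theta} we have
\[
\mathfrak a(z,z)=\theta^2\,\mathfrak a(z_\lin,z_\lin)\le\theta\,\mathfrak a(z_\lin,z_\lin)=\mathfrak l(z).
\]
In both cases the first condition in \eqref{eq:three} holds.

Lemma~\ref{lem:geo} shows that $\Gamma^{m+1}$ is admissible, that the volume is conserved, and that the second condition in \eqref{eq:three} holds. In particular, the transport step is well defined. By \eqref{eq:b}, \eqref{eq:K} and \eqref{eq:geo} we have $b_k\ge(1-\delta^m)\,a_k$. Hence
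\[
a_k\Psi_k^m\le a_k\,(1-\delta^m)\,\psi_*^m\le b_k\,\psi_*^m ,
\]
and Lemma~\ref{lem:tr} yields $0\le\Psi^{m+1}\le\psi_*^m<\psi_\infty$. This is the third condition in \eqref{eq:three}. Lemma~\ref{lem:key} now gives the remaining assertions, and the new state is admissible.
\end{proof}

Although $F$ and $\gamma$ may be negative, \eqref{eq:stab} gives bounds that are uniform in the discretization parameters. Fix $r_0\in(0,\psi_\infty)$ with $\gamma(r_0)>0$, and let $\rho_{\min}=\min\{\rho_-,\rho_+\}$.

\begin{cor}\label{cor:bound}
Consider $M$ steps of the scheme of Theorem~\ref{thm:main}, or of Theorem~\ref{thm:lin} with admissible surfaces. Let $\Delta^m$ be the sum of the last three terms on the left hand side of \eqref{eq:stab}. Then for all $n\le M$
\begin{multline*}
\tfrac12\rho_{\min}\|\vec U^n\|_0^2+\tfrac12\ip{\rho_\Gamma^n,|\vec U_\Gamma^n|^2}^h_{\Gamma^n}+\gamma(r_0)\,|\Gamma^n|+\sum_{m<n}\Delta^m\\
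\le2\Big(\mathcal E^0-F'(r_0)\int_{\Gamma^0}\Psi^0\Big)+\frac2{\rho_{\min}}\Big(\tau\sum_{m<M}\|\vec f^{m+1}\|_0\Big)^2 .
\end{multline*}
\end{cor}
\begin{proof}
Let $H^n=\mathcal E^n-F'(r_0)\int_{\Gamma^0}\Psi^0+\sum_{m<n}\Delta^m$. By \eqref{eq:mass} and $F(r)\ge\gamma(r_0)+F'(r_0)\,r$, the left hand side is at most $H^n$. Let $H=\max_{n\le M}H^n$ and $\Phi=\tau\sum_{m<M}\|\vec f^{m+1}\|_0$. Summing \eqref{eq:stab} gives
$H\le H^0+\Phi\,(2H/\rho_{\min})^{1/2}\le H^0+\frac12H+\Phi^2/\rho_{\min}$.
\end{proof}

\begin{rem}\rm
The estimate also controls the tangential motion. In each step in which \eqref{eq:fd} holds, the functional $\vec\eta\mapsto\ip{G\,\vec\kappa-\kappa_\gamma\vec\nu,\vec\eta}^h$ has the norm $\alpha^m\mathcal S^m(\vec Y,\vec Y)^{1/2}$ with respect to $\mathcal S^m$. By Corollary~\ref{cor:bound}, the squares of these norms, divided by $\alpha^m$, have a sum over all such steps that is bounded independently of $\tau$ and of the mesh. If the functional vanishes and $G$ has no zero nodal value, then $\Gamma^m$ is conformal. This is the mesh property of \cite{BGN07,BGN08}. For $d=2$ it means that neighbouring edges have equal length unless they are parallel.
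\end{rem}

\begin{rem}\rm
The parameters $\alpha^m$, $E^m$ and $\Lambda^m$ contain no negative powers of $h$ or $\tau$. If $\vec U^{m+1}$ and $\vec Y/\tau$ are bounded in $W^{1,\infty}$ and $\vec\kappa$ is bounded, then the stabilizing terms in \eqref{eq:fd} and \eqref{eq:fe} are $O(\tau)$, and $s-1=O(\tau^2)$ by \eqref{eq:s}. Together with Lemma~\ref{lem:cons}, this shows that the new terms are formally of first order.
\end{rem}

\section{Solution methods}\label{sec:5}

The unknown $G$ can be eliminated from \eqref{eq:flow} by the nodal formula \eqref{eq:fe}. What remains is a linear saddle point system with the same unknowns as in \cite{BGN}. The mean values in $\mathcal S^m$ add a term of rank $d$ to a sparse matrix. The transport step involves two sparse M-matrices, one for the surfactant and one for the surface mass and momentum.

For the constrained scheme one first computes $z_\lin$ and tests \eqref{eq:K}. If the test is passed, nothing more is needed. Otherwise one either solves \eqref{eq:VI} or applies the explicit scaling \eqref{eq:theta}. The latter shows that all conclusions of Theorem~\ref{thm:main} can be had with one linear solve for the flow. It damps the velocity in the whole domain, however, whereas the constraints in \eqref{eq:VI} act only through forces on the interface.

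The thresholds \eqref{eq:thr} depend only on the shape of $\Gamma^m$ and on $\hat\psi^m$, and not on the triangulation. Moreover,
\begin{equation}\label{eq:ellb}
|\ell_k(z)|/a_k\le\tau\,\|\nabs\cdot\pi\vec U\|_{L^\infty}+\|\vec\kappa\|_{L^\infty}\|\tau\,\pi\vec U-\vec Y\|_{L^\infty}.
\end{equation}
So \eqref{eq:K} restricts the strain and the displacement in one step, but it does not couple $\tau$ to $h$. Our last result shows that, for a given spatial resolution, the constraints can matter in only a bounded number of steps, unless the discrete solution degenerates.

\begin{thm}\label{thm:active}
Consider $M$ steps of the constrained scheme, with $M\tau\le T$ and $\|\vec f^{m+1}\|_0\le C_1$. Suppose that for all $m<M$, all simplices $\sigma$ of $\Gamma^m$, all $k$ and all $\vec\xi\in\mathbb U^m$
\[
\min\{|\sigma|,\delta^m,\varrho^m\}\ge1/C_1,\qquad\Lip(\chi_k)\le C_1,\qquad\|\vec\xi\|_{L^\infty}\le C_1\|\vec\xi\|_0 .
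\]
Then there are $\tau_0>0$ and $N<\infty$, depending only on $C_1$, $K$, $T$, the initial state and the data of the model, such that for $\tau\le\tau_0$ we have $z\ne z_\lin$ in at most $N$ steps.
\end{thm}
\begin{proof}
Let $y_m=\mathcal S^m(\vec Y,\vec Y)^{1/2}$, and let $C$ denote constants with the stated dependence. Corollary~\ref{cor:bound} and $\alpha^m\ge\gamma(0)$ give
\[
\|\vec U^{m+1}\|_{L^\infty}\le C,\qquad|\Gamma^m|\le C,\qquad\sum_{m<M}y_m^2\le C .
\]
The lower bound on $|\sigma|$ also bounds $\Lambda^m$ from below, and so $\max_k|\vec Y_k-\overline Y|\le C\,y_m$. Testing \eqref{eq:fc} with $\chi=\overline Y\cdot\id$ and using \eqref{eq:const} yields $|\overline Y|\le C\,(y_m+\tau)$. Furthermore, $|\vec\kappa_k|=|\int_{\Gamma^m}\nabs\chi_k|/a_k\le d\,C_1$. With \eqref{eq:ellb} we conclude that
\[
\Lip(\vec Y)+\|\vec Y\|_{L^\infty}+\max_k|\ell_k(z)|/a_k\le C\,(y_m+\tau).
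\]
Hence there is a $\tau_0>0$ such that all inequalities in \eqref{eq:K} are strict whenever $y_m\le\tau_0$ and $\tau\le\tau_0$. In that case $z$ is an interior point of $\mathcal K^m$ in $\mathbb Z^m$, and both rules in \eqref{eq:rule} give $z=z_\lin$. Every exceptional step therefore has $y_m>\tau_0$, and there are at most $C/\tau_0^2$ such steps.
\end{proof}

The exceptional steps thus cover a total time of order $\tau$. Near a change of topology the hypotheses of Theorem~\ref{thm:active} are not expected to hold with a uniform constant. Theorem~\ref{thm:main} remains valid there, but the discrete interface keeps its topology and should not be expected to follow the physical evolution.

\end{document}
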